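# A short proof of effective Mordell for curves with enough automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Fritz and Pasten gave an explicit height bound for rational points on a curve whose automorphism group is large compared with its Mordell–Weil rank. We give a short proof of their theorem, with a smaller constant. The proof does not use the Arakelov dualizing sheaf $\widehat\omega$, so it needs neither arithmetic adjunction nor the Faltings–Sun theorem $\widehat\omega^2\ge0$. We use instead a pull-back $\xi$ of the theta bundle, whose positivity is elementary, and compare the squares of $P-Q$ and $P+Q-2\xi$.

## 1. The theorem

Let $X$ be a smooth, projective, geometrically integral curve of genus $g\ge2$ over a number field $K$. We assume $X(K)\neq\emptyset$, since otherwise there is nothing to prove. Let $J$ be the Jacobian, $\omega$ the canonical class, and
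$$j:X\to J,\qquad j(P)=[\omega-(2g-2)P].$$
Let $\hat h$ be the Néron–Tate height attached to twice the theta divisor, relative to $K$ (not divided by $[K:\mathbb Q]$). Write $\hat h(x)=\langle x,x\rangle$. The letter $v$ runs over the embeddings $K\to\mathbb C$, and $\mathfrak p$ over the nonzero primes of $O_K$.

**The constants of [GP].** Let $\mathcal X/O_K$ be the minimal regular model of $X$. Write its fibre at $\mathfrak p$ as $\sum m_iC_i$, and let $[\;.\;]$ denote intersection numbers over $O_K/\mathfrak p$. For each $k$ with $m_k=1$, let $B_k$ be a rational combination of the $C_i$ with
$$[B_k.C_i]=2p_a(C_i)-2-[C_i.C_i]-(2g-2)\mathbf 1_{i=k}\qquad\text{for all }i.\tag{1}$$
This defines $B_k$ up to a multiple of the fibre. Put
$$\phi_{\mathfrak p}=\max_k\big|[B_k.B_k]\big|,\qquad \Phi=\sum_{\mathfrak p}\phi_{\mathfrak p}\log \mathrm N\mathfrak p .$$
With $\delta$ denoting Faltings' invariant, put
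$$M(X)=\frac{(g-1)^2}{3}\max\{6,g+1\}\sum_v\delta(X_v)+2(g+1)\Phi+2[K:\mathbb Q]\,g(g-1)^2(3g\log g+16).$$

Let $n\ge3$, which is the standing convention of [GP] and is used in their proof. For $r\ge2$, let $\theta(r,n)$ be the supremum, over sets of $n$ distinct unit vectors in $\mathbb R^r$, of the smallest angle between two of them. Set $\theta(1,n)=0$, and
$$\tau(g,r,n)=\cos\theta(r,n)-1/g.$$

**Our constant.** Let $\mu_v$ be the Arakelov probability measure on the Riemann surface $X_v$, and let $\gamma_v=\log G_v$ be its logarithmic Green function. This function tends to $-\infty$ along the diagonal and has mean zero, so $0\le\sup\gamma_v<\infty$. Put
$$\Gamma=\sum_v\sup\gamma_v,\qquad M_0=8g(g-1)^2\,\Gamma+2g\,\Phi\ \ge 0 .$$
Wilms [Wi, Cor. 1.5] proved that
$$\sup\gamma_v<\frac{\max\{6,g+1\}}{24g}\,\delta(X_v)+\frac34 g\log g+4 .$$
This estimate is the source of the archimedean terms of $M(X)$. Multiplying it by $8g(g-1)^2$ and summing over $v$ gives
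$$M_0<M(X)-2\Phi\le M(X).\tag{2}$$

**Theorem.**

**(a)** *For distinct $P,Q\in X(K)$,*
$$2g\,\langle j(P),j(Q)\rangle\le \hat h(j(P))+\hat h(j(Q))+M_0 .$$

**(b)** *Let $H\le\operatorname{Aut}_K(X)$ have order $n\ge3$, let $r=\operatorname{rank}J(K)\ge1$, and suppose that $\tau=\tau(g,r,n)>0$. Then every $P\in X(K)$ with trivial $H$-stabilizer satisfies*
$$\hat h(j(P))\le\frac{M_0}{2g\tau}<\frac{M(X)}{2g\tau}.$$

No assumption is made on the reduction of $X$. If $r=0$, then $\hat h$ vanishes on $J(K)$.

### Previous work

With $M(X)$ in place of $M_0$, part (b) is the main theorem of Garcia-Fritz and Pasten [GP, Thm. 1.1]. Part (a) is then their explicit form [GP, Thm. 1.2] of Mumford's gap principle [Mu]. Their proof follows a computation of Szpiro [Sz], and it is the only proof of these bounds that I know.

Prakash [Pr] derives variants of (b), taking the gap principle of [GP] as an input. Yu, Yuan and Zhou [YYZ] prove a different explicit Mumford inequality. It concerns points of large height compared with the self-intersection of Zhang's admissible canonical bundle, and it does not give the constant $M(X)$.

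### What is new

The new part is the proof of (a), which is where the work lies. It removes four ingredients of the proof in [GP]:

1. The theorem $\widehat\omega^2\ge0$. Faltings [Fa] proved it for semistable models using his arithmetic Riemann–Roch theorem, and Sun [Su] extended it to minimal regular models.
2. Arakelov's canonical metric on the dualizing sheaf, and its admissibility.
3. The arithmetic adjunction formula.
4. Wilms' lower bound for $\delta$.

In their place we use the Néron mapping property and classical facts about the theta divisor. Like [GP], we use the Faltings–Hriljac formula. Wilms' Green function estimate serves only to compare the constants in (2).

The argument also lowers the coefficient of $\Phi$ from $2(g+1)$ to $2g$. The short deduction of (b) from (a) is that of [GP].

The idea of obtaining positivity by pulling back along multiplication by $N$ on $J$ comes from Tate's limit argument, as developed by Zhang [Zh1, Zh2]. Kühn and Müller [KM] use related bundles on non-semistable models, built from $\widehat\omega$, to bound $\widehat\omega^2$ from below. Our point is that the pull-back $\xi$ never has to be compared with $\widehat\omega$. We do not even need to know its degrees on the components of the bad fibres.

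## 2. Standard facts

We write tensor products additively and allow rational coefficients.

**(A) Arakelov's pairing** ([Ar], [La]). An *admissible bundle* is a line bundle $D$ on $\mathcal X$ with, for each $v$, a smooth hermitian metric whose curvature is a multiple of $\mu_v$. Write $D_K$ for its restriction to $X$. Admissible bundles carry a symmetric bilinear pairing. If $s$ is a nonzero rational section of $E$, with divisor $\sum n_CC$ on $\mathcal X$, then
$$D\cdot E=\sum_C n_C\,\widehat{\deg}(D|_C)-\deg(D_K)\sum_v\int_{X_v}\log\|s\|_v\,d\mu_v .\tag{3}$$
By the definition of the arithmetic degree, $\widehat{\deg}(D|_C)\ge0$ if $D$ has a global section of norm at most $1$ everywhere that does not vanish identically on $C$.

A divisor on $\mathcal X$ is viewed as an admissible bundle by requiring $\int\log\|1\|_v\,d\mu_v=0$. We identify $P\in X(K)$ with its section. Then $D\cdot P=\widehat{\deg}\,P^*D$. For $P\neq Q$, the finite places contribute nonnegatively to $P\cdot Q$ and each $v$ contributes $-\gamma_v(P,Q)$. Hence
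$$P\cdot Q\ge-\Gamma.\tag{4}$$
A section lies in the smooth locus of $\mathcal X\to\operatorname{Spec}O_K$. In each fibre it meets exactly one component, which has multiplicity one, and the intersection number is $1$ [Li, Cor. 9.1.32].

**(B) The Faltings–Hriljac formula** ([Fa, Thm. 4], [Hr], [La]). On vertical divisors the pairing is negative semidefinite, with kernel spanned by the whole fibres. So if $\deg D_K=0$, there is a vertical $\mathbb Q$-divisor $Z$ such that $D-Z$ is orthogonal to all vertical divisors. For any such $Z$, the formula states that $(D-Z)^2=-\hat h(D_K)$. Thus
$$D^2=-\hat h(D_K)+Z^2\le-\hat h(D_K).\tag{5}$$

**(C) The theta bundle** ([HS, §§A.7, A.8, B.5]; for the metric see [Wi, §2]). Fix $P_0\in X(K)$. Let $\Theta\subset J$ be the locus of classes $[P_1+\dots+P_{g-1}-(g-1)P_0]$, and let
$$L=\mathcal O_J(\Theta+[-1]^*\Theta).$$
This bundle is symmetric and globally generated, and its class is unchanged if $\Theta$ is replaced by a translate. It satisfies $[N]^*L=N^2L$, and its Weil height is $\hat h+O(1)$.

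For a class $a$ of degree one on $X_{\bar K}$, let $\iota_a(P)=[P]-a$. Riemann's theorem [HS, Thm. A.8.2.1] gives $\iota_a^*L=\omega+2a$. At each $v$, give $L$ a metric with translation-invariant curvature. This curvature pulls back under $\iota_a$ to $2g\mu_v$.

Choose $a$ with $(2g-2)a=\omega$. Then $\iota_a^*L=2ga$ and $[N]\circ j=[-(2g-2)N]\circ\iota_a$. Putting $d=2g(2g-2)^2=8g(g-1)^2$, we find that
$$([N]\circ j)^*L\ \text{ has class }\ dN^2\,\frac{\omega}{2g-2}\ \text{ and curvature }\ dN^2\mu_v.\tag{6}$$

## 3. The proof

For $P\in X(K)$ put
$$x_P=[P]-\frac{\omega}{2g-2}=-\frac{j(P)}{2g-2}\ \in J(K)\otimes\mathbb Q .$$

**Lemma.** *For every $\varepsilon>0$ there is an admissible $\mathbb Q$-bundle $\xi$ on $\mathcal X$ such that*
$$\xi_K=\frac{\omega}{2g-2},\qquad \xi^2\ge0,\qquad \xi\cdot P\le\frac{\hat h(x_P)}{2g}+\varepsilon\quad\text{for all }P\in X(K).$$

*Proof.* The Néron model $\mathcal J$ of $J$ is regular and of finite type over $O_K$ [BLR]. So $L$ extends to a line bundle $\mathcal L$ on $\mathcal J$, and after clearing denominators there are global sections $s_0,\dots,s_m$ of $\mathcal L$ that generate $L$ on $J$. Scale the metrics so that $\|s_i\|_v\le1$ everywhere.

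For $x\in J(K)=\mathcal J(O_K)$, the number $\widehat{\deg}\,x^*\mathcal L$ equals the Weil height of $(s_0(x):\dots:s_m(x))$ plus
$$\log\#\Big(x^*\mathcal L\Big/\sum_i O_K\,s_i(x)\Big)-\sum_v\log\max_i\|s_i(x)\|_v .$$
The first term is bounded, because one positive integer kills $\mathcal L/\sum_i\mathcal O_{\mathcal J}s_i$. The second is bounded by compactness. Hence there is a constant $c$ with
$$\widehat{\deg}\,x^*\mathcal L\le\hat h(x)+c\qquad\text{for all }x\in J(K).\tag{7}$$

Let $N\ge1$, and let $U$ be the smooth locus of $\mathcal X\to\operatorname{Spec}O_K$. By the Néron mapping property, $[N]\circ j$ extends to a morphism $f:U\to\mathcal J$. Extend $f^*\mathcal L$ to a line bundle $E$ on the regular scheme $\mathcal X$. With the pulled-back metrics, $E$ is admissible by (6).

The $t_i=f^*s_i$ are rational sections of $E$. Discard those that are identically zero, and let $F=\min_i\operatorname{div}(t_i)$, the minimum being taken coefficient by coefficient. The divisor $F$ is vertical, because the $t_i$ generate $E$ on $X$. It is effective on $U$, because the $t_i$ are regular there. Put
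$$A=E-F,\qquad \xi=\frac{A}{dN^2}.$$
Then $\xi_K=\omega/(2g-2)$ by (6).

The $t_i$ are global sections of $A$ of norm at most $1$, and on each prime divisor $C$ at least one of them is not identically zero. So $\widehat{\deg}(A|_C)\ge0$ for all $C$. If we compute $A\cdot A$ by (3), with $s$ one of the $t_i$, every term is therefore nonnegative. Thus $\xi^2\ge0$.

Finally, each section $P$ lies in $U$, so $F\cdot P\ge0$. Applying (7) to $x=Nj(P)$ gives
$$\xi\cdot P\le\frac{E\cdot P}{dN^2}\le\frac{N^2\,\hat h(j(P))+c}{dN^2}=\frac{\hat h(x_P)}{2g}+\frac{c}{dN^2}.$$
Since $c$ does not depend on $N$, it suffices to take $N$ large. ∎

**Proof of (a).** Suppose that, in the fibre at $\mathfrak p$, the section $P$ meets $C_k$ and the section $Q$ meets $C_l$. Put $Z_{\mathfrak p}=(B_l-B_k)/(2g-2)$, which is zero for almost all $\mathfrak p$, and let $Z=\sum_{\mathfrak p}Z_{\mathfrak p}$. By (1),
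$$[Z_{\mathfrak p}.C_i]=\mathbf 1_{i=k}-\mathbf 1_{i=l}=[(P-Q).C_i].$$
So $P-Q-Z$ is orthogonal to all vertical divisors. The triangle inequality for the seminorm $B\mapsto\sqrt{-[B.B]}$ on each fibre gives
$$-\frac{Z^2}{4}\le\frac{\Phi}{(2g-2)^2}.\tag{8}$$

Take $\xi$ as in the Lemma. Apply the equality in (5) to $P-Q$, and the inequality in (5) to $P+Q-2\xi$:
$$(P-Q)^2=-\hat h(x_P-x_Q)+Z^2,\qquad (P+Q-2\xi)^2\le-\hat h(x_P+x_Q).$$
Subtracting the first from the second and dividing by $4$ gives
$$(P-\xi)\cdot(Q-\xi)\le-\langle x_P,x_Q\rangle-\frac{Z^2}{4}.$$
By the Lemma, (4) and (8), it follows that
$$
\begin{aligned}
\langle x_P,x_Q\rangle&\le \xi\cdot P+\xi\cdot Q-\xi^2-P\cdot Q-\frac{Z^2}{4}\\
&\le\frac{\hat h(x_P)+\hat h(x_Q)}{2g}+2\varepsilon+\Gamma+\frac{\Phi}{(2g-2)^2}.
\end{aligned}
$$
Let $\varepsilon\to0$ and multiply by $2g(2g-2)^2$. ∎

**Proof of (b).** Each $\sigma\in H$ induces an automorphism $\sigma_*$ of $J$ with $j\circ\sigma=\sigma_*\circ j$. It carries $\Theta$ to a translate, so it preserves $L$ and $\hat h$. Thus the $n$ vectors $j(\sigma P)$ in $J(K)\otimes\mathbb R\cong\mathbb R^r$ all have the same height $h=\hat h(j(P))$, as observed in [Fu].

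Since $M_0\ge0$, we may assume $h>0$. Then there are $\sigma\ne\sigma'$ in $H$ such that the angle between $j(\sigma P)$ and $j(\sigma'P)$ is at most $\theta(r,n)$. This is clear if two of the vectors coincide, which must happen when $r=1$ because $n\ge3$. Otherwise it follows from the definition of $\theta(r,n)$.

The points $\sigma P$ and $\sigma'P$ are distinct, because $P$ has trivial stabilizer. So (a) gives
$$2g\,h\cos\theta(r,n)\le 2h+M_0,$$
that is, $2g\tau h\le M_0$. Together with (2), this proves (b). ∎

**Remark.** The minimality of $\mathcal X$ was used only to match the definition of $\phi_{\mathfrak p}$ in [GP]. The proof works on any regular projective model, with $\Phi$ computed on that model.
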